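\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Eff}{\overline{\mathsf{Eff}}}
\newcommand{\Det}{\mathsf{Det}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\title{Effective divisors on Fulton--MacPherson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that for $d\geq 2$, the effective cone of the Fulton--MacPherson compactification $\pp^d[n]$ is generated by boundary and determinantal divisors if and only if $n\leq d+2$. We also compute the effective cone of the Chen--Gibney--Krashen space $T_{d,n}$ for $n\leq d+1$, and prove that it contains every F-nef divisor. These cones are rational polyhedral with $n$ arbitrarily large, in contrast with the effective cone of $\Mb_{0,n}$.
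\end{abstract}
\maketitle

\section{Introduction}
\subsection{The effective cone}
We work over $\cc$. Let $d\geq 2$ and $n\geq 2$, and set $[n]=\{1,\dots,n\}$. The Fulton--MacPherson space $\pp^d[n]$ is a smooth projective compactification of the space of $n$ distinct labeled points in $\pp^d$ \cite{FM}. It is obtained from $(\pp^d)^n$ by successively blowing up the diagonals
\[
\Delta_S=\{x_i=x_j \text{ for all } i,j\in S\},\qquad S\subset [n],\quad |S|\geq 2.
\]
Over each $\Delta_S$ lies an irreducible \emph{boundary divisor} $E_S$. The Picard group is freely generated by the $E_S$ and the hyperplane classes $H_1,\dots,H_n$ of the factors, so it has rank $2^n-1$. We denote the closure of the cone of effective divisors by $\Eff(\pp^d[n])$.

Apart from the boundary, the simplest effective divisors come from linear dependence. For a nonempty subset $J\subset[n]$ with $|J|\leq d+1$, consider the configurations for which the points indexed by $J$ become dependent under a fixed linear projection $\pp^d\dashrightarrow \pp^{|J|-1}$. This locus is cut out by a determinant. Writing
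\[
r(S)=\max(|S|-1,0),
\]
the determinant gives a section of the \emph{determinantal class}
\begin{equation}\label{DJ}
D_J=\sum_{i\in J}H_i-\sum_S r(S\cap J)\,E_S .
\end{equation}
Let $\Det(\pp^d[n])\subset \Eff(\pp^d[n])$ be the cone generated by the $E_S$ and by the $D_J$ with $1\leq |J|\leq d+1$.

\subsection{Fulton's question}
For points on a line, two points are dependent only when they collide. Fulton asked whether the effective cone of $\Mb_{0,n}$ is generated by the boundary divisors. Keel and Vermeire showed that it is not once $n\geq 6$ \cite{Vermeire}. Hassett and Tschinkel computed the cone for $n=6$ \cite{HT}, and Castravet, Laface, Tevelev, and Ugaglia proved that it is not polyhedral for $n\geq 10$ \cite{CLTU}.

In higher dimensions, the counterpart of Fulton's question is whether $\Det(\pp^d[n])$ is the whole effective cone. The closest results we know are negative ones about Cox rings. Gallardo, Gonz\'alez, and Routis proved that $\pp^d[n]$ is not a Mori dream space for $n\geq d+9$ \cite{GGR}. We are not aware of a previous computation of $\Eff(\pp^d[n])$ in a range where $n$ is unbounded. Our first theorem answers the question for all $d\geq 2$ and all $n$.

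\begin{thm}\label{main}
Let $d\geq 2$. Then
\[
\Eff(\pp^d[n])=\Det(\pp^d[n])
\]
if and only if $n\leq d+2$. In this case, the extremal rays are exactly those spanned by the $E_S$ and by the $D_J$ with $1\leq |J|\leq d+1$.
\end{thm}

Thus there are $2^{n+1}-n-2$ extremal rays when $n\leq d+1$, and one fewer when $n=d+2$. The first class outside $\Det(\pp^d[n])$ appears for five points in the plane. It comes from the tangent line, at one of the points, to the conic through all five.

To bound the effective cone, one has to bound the multiplicities of a hypersurface along all the diagonals at once. We do this with the tensor product theorem for filtered vector spaces, due to Faltings and W\"ustholz \cite{FW}. The idea of controlling orders of vanishing by slopes of filtrations also comes from their work.

\subsection{Pointed trees of projective spaces and F-nef divisors}
Chen, Gibney, and Krashen introduced a compactification $T_{d,n}$ of the space of $n$ distinct points in $\cc^d$ up to translation and scaling \cite{CGK}. It generalizes $T_{1,n}=\Mb_{0,n+1}$. It is the iterated blow-up of $\pp((\cc^d)^n/\cc^d)$ along the diagonals indexed by the subsets $S$ with $2\leq |S|\leq n-1$, see \cite{GR}. For $d\geq 2$, its Picard group is freely generated by the hyperplane class $H$ and the corresponding boundary divisors $E_S$. Every real divisor class is therefore of the form
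\[
L_f=f([n])\,H-\sum_{S\subsetneq [n]} f(S)\,E_S
\]
for a unique function $f$ on the subsets of $[n]$ with $f(S)=0$ for $|S|\leq 1$. The determinantal classes are now
\[
D'_J=r(J)\,H-\sum_{S\subsetneq [n]} r(S\cap J)\,E_S,\qquad |J|\geq 2 .
\]

\begin{thm}\label{trees}
If $d\geq 2$ and $n\leq d+1$, then $\Eff(T_{d,n})$ is generated by the effective classes $E_S$ and $D'_J$.
\end{thm}

The polyhedrality in Theorem \ref{trees} is not explained by finite generation of the Cox ring, because $T_{d,n}$ is not a Mori dream space for $n\geq 9$, whatever the value of $d$ \cite{GGGR}.

We say that $L_f$ is \emph{F-nef} if for all disjoint nonempty subsets $A,B,C\subset[n]$,
\begin{align}
f(A\cup B)&\geq f(A)+f(B), \label{F1}\\
f(A\cup B\cup C)+f(A)+f(B)+f(C)&\geq f(A\cup B)+f(A\cup C)+f(B\cup C). \label{F2}
\end{align}
Geometrically, these inequalities test $L_f$ on the boundary curves in which two clusters of points turn around each other, or three clusters move along a line. For $d=1$, the latter curves are the F-curves of $\Mb_{0,n+1}$. The F-conjecture \cite{GKM} predicted that F-nef divisors on $\Mb_{0,n+1}$ are nef, and it was recently disproved by Alexeev \cite{Alexeev}. One can still ask if F-nef divisors are effective.

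\begin{thm}\label{Fnef}
If $d\geq 2$ and $n\leq d+1$, then every F-nef class on $T_{d,n}$ is a nonnegative linear combination of the $E_S$ and the $D'_J$.
\end{thm}

We do not settle the corresponding question for $d=1$. There, our argument gives only a sufficient condition for a curve class to be a nonnegative combination of F-curves (Corollary \ref{genus0}).

\subsection*{Plan of the paper}
In Section \ref{slopes}, we deduce a bound on orders of vanishing from the tensor product theorem. Sections \ref{yes} and \ref{no} contain the proof of Theorem \ref{main}. The cases $n\leq d+2$ are treated in Section \ref{yes}, and the new divisor for $n\geq d+3$ is constructed in Section \ref{no}. In Section \ref{treesection}, we prove Theorems \ref{trees} and \ref{Fnef}.

\section{Slopes and orders of vanishing}\label{slopes}
Fix a finite index set. A \emph{multifiltered space} is a finite dimensional complex vector space $W$ with one decreasing, exhaustive, separated $\qq$-filtration $F_j^\bullet W$ for each index $j$. Subspaces, quotients, and tensor products carry the induced filtrations. The \emph{degree} of $W$ is
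\[
\deg W=\sum_j\sum_{p\in\qq}p\dim \gr^p_{F_j}W,
\]
and its \emph{slope} is $\deg W/\dim W$. Let $\mu_{\max}(W)$ be the largest slope of a nonzero subspace. The space $W$ is \emph{semistable} if its slope equals $\mu_{\max}(W)$.

\begin{thm}[Faltings--W\"ustholz {\cite[Theorem 4.1]{FW}}]\label{tensor}
The tensor product of two semistable multifiltered spaces is semistable.
\end{thm}

The Harder--Narasimhan filtrations of $W$ and $W'$ give a filtration of $W\otimes W'$ whose graded pieces are tensor products of semistable spaces. Slopes add under tensor product, so Theorem \ref{tensor} implies
\begin{equation}\label{mumax}
\mu_{\max}(W\otimes W')\leq \mu_{\max}(W)+\mu_{\max}(W').
\end{equation}

Let $A$ and $V$ be vector spaces, and let $G$ be a nonzero polynomial function on $\Hom(A,V)$. For a subspace $B\subset A$, we write $\ord_B G$ for the order of vanishing of $G$ along the linear subspace $\{u: u|_B=0\}$.

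\begin{prop}\label{bound}
Let $A_j\subset A$ be finitely many subspaces, with rational weights $w_j\geq 0$. Suppose that
\[
\sum_j w_j\dim(U\cap A_j)\leq \mu\dim U
\]
for every subspace $U\subset A$. Then every nonzero homogeneous polynomial $G$ of degree $m$ on $\Hom(A,V)$ satisfies
\[
\sum_j w_j\ord_{A_j}G\leq \mu m .
\]
\end{prop}
\begin{proof}
Give $A$ the $j$th filtration in which $A_j$ has weight $w_j$ and $A/A_j$ has weight $0$. The hypothesis says that $\mu_{\max}(A)\leq\mu$. Put $V^\vee$ in weight $0$ for every $j$, and set $W=A\otimes V^\vee$. By \eqref{mumax}, we have $\mu_{\max}(W^{\otimes m})\leq \mu m$.

We view $G\in\Sym^m W$ as a nonzero symmetric tensor in $W^{\otimes m}$. If $k=\ord_{A_j}G$, then $G$ is a sum of products of $m$ elements of $W$, at least $k$ of which lie in $A_j\otimes V^\vee$. Hence $G\in F_j^{kw_j}W^{\otimes m}$. The line spanned by $G$ therefore has slope at least $\sum_j w_j\ord_{A_j}G$.
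\end{proof}

We will use the following notation throughout. For $S\subset[n]$, let $\cc^S\subset \cc^n$ be the span of the basis vectors $e_i$ with $i\in S$, and set
\[
\Lambda_S=\Big\{a\in\cc^S:\sum_i a_i=0\Big\},\qquad \Lambda=\Lambda_{[n]}.
\]
Then $\dim \Lambda_S=r(S)$.

\section{When the determinantal classes generate}\label{yes}
In this section, we prove Theorem \ref{main} for $n\leq d+2$.

\subsection{Reduction to an inequality}
Let $V=\cc^{d+1}$. Let $F$ be a nonzero polynomial on $V^n$ that is homogeneous of degree $m_i$ in the $i$th vector $x_i$. We write $m=\sum m_i$, and we let $o_S$ be the multiplicity of the divisor of $F$ at a general point of $\Delta_S$. By semicontinuity, the multiplicity is at least $o_S$ at every point of $\Delta_S$. The strict transform of this divisor in $\pp^d[n]$ has class
\[
[F]=\sum_i m_iH_i-\sum_S o_SE_S .
\]
Every prime divisor on $\pp^d[n]$ is either a boundary divisor or such a strict transform.

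For $|J|\leq d+1$, take $F$ to be a maximal minor of the matrix with columns $x_i$, $i\in J$. Subtracting one of the columns indexed by $S\cap J$ from the others shows that $o_S\geq r(S\cap J)$. Hence $D_J$ is effective.

A rational linear functional $\gamma$ on the space of divisor classes is determined by the numbers
\[
\lambda_i=\gamma(H_i),\qquad c_S=\gamma(E_S).
\]
Formula \eqref{DJ} defines a class $D_J$ for every $J\subset [n]$, regardless of its size. We set
\[
s(J)=\gamma(D_J)=\sum_{i\in J}\lambda_i-\sum_S c_S\,r(S\cap J).
\]
\begin{definition}
The functional $\gamma$ is \emph{admissible} if $c_S\geq 0$ for all $S$, and $s(J)\geq 0$ whenever $|J|\leq d+1$.
\end{definition}
The cone $\Det(\pp^d[n])$ is rational polyhedral, so it is closed and is cut out by the admissible functionals. It therefore equals $\Eff(\pp^d[n])$ if and only if
\begin{equation}\label{goal}
\sum_S c_S\,o_S\leq \sum_i\lambda_i m_i
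\end{equation}
for every $F$ and every admissible $\gamma$.

\subsection{The case $n\leq d+1$}
When $n\leq d+1$, every admissible functional satisfies the hypothesis of the next proposition.

\begin{prop}\label{caseA}
Let $n$ and $d$ be arbitrary. If $c_S\geq 0$ for all $S$ and $s(J)\geq 0$ for all $J\subset[n]$, then \eqref{goal} holds for every $F$.
\end{prop}
\begin{proof}
Note that $\lambda_i=s(\{i\})\geq 0$. Choose a rational number $\mu$ that is larger than every $\lambda_i$ and larger than $\sum_S c_S\,r(S)$. In $A=\cc^n$, give the subspace $\Lambda_S$ weight $c_S$, and the line $\cc e_i$ weight $\mu-\lambda_i$.

We check the hypothesis of Proposition \ref{bound}. Let $U\subset\cc^n$, and let $J=\{i:e_i\in U\}$. If $U=\cc^J$, then the weighted sum of the dimensions of the intersections is
\[
\sum_S c_S\,r(S\cap J)+\sum_{i\in J}(\mu-\lambda_i)=\mu|J|-s(J)\leq\mu\dim U .
\]
Otherwise $\dim U\geq |J|+1$, and the weighted sum is at most
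\[
\sum_S c_S\,r(S)+\mu|J|\leq\mu\dim U .
\]

Now view $F$ as a polynomial of degree $m$ on $\Hom(\cc^n,V)=V^n$. We have $\ord_{\cc e_i}F=m_i$. A general point of $V^n$ that kills $\Lambda_S$ maps to $\Delta_S$, so $\ord_{\Lambda_S}F\geq o_S$. Proposition \ref{bound} gives
\[
\sum_S c_S\,o_S+\sum_i(\mu-\lambda_i)m_i\leq \mu m,
\]
which is \eqref{goal}.
\end{proof}

\subsection{The case $n=d+2$}
Here, an admissible functional may have $s([n])<0$. Proposition \ref{bound} does not depend on $\dim V$, so we first have to make use of the linear dependence among $d+2$ vectors in $V$. Set
\[
Q=\cc^n/\cc(1,\dots,1),\qquad \Hom(Q,V)=\Big\{(x_1,\dots,x_n)\in V^n:\sum_i x_i=0\Big\}.
\]
Let $\ell_i\subset Q$ be the line spanned by the image of $e_i$. The standard pairing on $\cc^n$ identifies $\Lambda$ with the dual of $Q$. For nonzero $a\in\Lambda$, let $Q_a\subset Q$ be its kernel.

\begin{lem}\label{restriction}
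Suppose $n=d+2$, and let $G$ be the restriction of $F$ to $\Hom(Q,V)$. Then $G\neq 0$ and $\ord_{\ell_i}G\geq m_i$. If $a\in\Lambda$ has support exactly $S$, then
\[
\ord_{Q_a}G\geq o_S+\sum_{k\notin S}m_k .
\]
\end{lem}
\begin{proof}
A general $(d+2)$-tuple of vectors in $V$ satisfies a linear relation with all coefficients nonzero. It can thus be moved into $\Hom(Q,V)$ by rescaling the vectors. Because $F$ is homogeneous in each vector, $G\neq 0$. The bound on $\ord_{\ell_i}G$ also follows from homogeneity.

The maps that kill $Q_a$ are the tuples $(a_1x,\dots,a_nx)$ with $x\in V$. Take $x\neq 0$ and a general $\xi\in\Hom(Q,V)$. Then
\[
G(a_1x+t\xi_1,\dots,a_nx+t\xi_n)=t^{\sum_{k\notin S}m_k}\,F\big((a_ix+t\xi_i)_{i\in S},(\xi_k)_{k\notin S}\big).
\]
At $t=0$, the arguments of $F$ on the right are nonzero vectors that define a point of $\Delta_S$. The last factor is therefore divisible by $t^{o_S}$.
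\end{proof}

Given a partition $P$ of $[n]$, we say that $S$ \emph{crosses} $P$ if it is not contained in a single part.

\begin{lem}\label{partition}
If $P$ has $p$ parts, then
\[
\sum_{B\in P}s([n]\smallsetminus B)=(p-1)\,s([n])+\sum_{S\text{ crosses }P}c_S .
\]
\end{lem}
\begin{proof}
Each $\lambda_i$ has coefficient $p-1$ on both sides. If $S$ lies in one part, then
\[
\sum_{B\in P}r(S\smallsetminus B)=(p-1)\,r(S).
\]
If $S$ crosses $P$, then every $S\smallsetminus B$ is nonempty, and the same sum is $(p-1)|S|-p=(p-1)\,r(S)-1$. Thus the coefficients of $c_S$ agree as well.
\end{proof}

\begin{prop}\label{caseB}
If $n=d+2$, then \eqref{goal} holds for every $F$ and every admissible $\gamma$.
\end{prop}
\begin{proof}
Set $\sigma=s([n])$. Admissibility gives $s(J)\geq 0$ for all proper subsets $J$, so by Proposition \ref{caseA} we may assume $\sigma<0$. Define
\[
C=\sum_S c_S,\qquad C_i=\sum_{S\ni i}c_S,\qquad b_i=s([n]\smallsetminus\{i\})=\sigma-\lambda_i+C_i\geq 0 .
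\]
Fix an integer $N\geq n$. For each $S$, choose $N$ general vectors in $\Lambda_S$. Each of them has support $S$, and any $r(S)$ of them span $\Lambda_S$. For each such vector $a$, give the hyperplane $Q_a$ weight $c_S/N$. Give the line $\ell_i$ weight $b_i$.

Let $U\subset Q$ be a nonzero subspace. Let $P$ be the partition of $[n]$ in which $i$ and $j$ belong to the same part when $e_i-e_j\in \Lambda$ vanishes on $U$, and let $p$ be the number of parts. The elements of $U$ are represented by vectors that are constant on each part, so
\begin{equation}\label{dimU}
\dim U\leq p-1 .
\end{equation}
If $S$ crosses $P$, then $\Lambda_S$ does not annihilate $U$. Fewer than $n$ of the vectors chosen in $\Lambda_S$ can then vanish on $U$, and for all the others $\dim (U\cap Q_a)=\dim U-1$. The hyperplanes therefore contribute at most
\[
C\dim U-\sum_{S\text{ crosses }P}c_S+\frac{nC}{N}
\]
to the weighted sum in Proposition \ref{bound}. If $\ell_i\subset U$, then $\{i\}$ is a part of $P$. By admissibility and Lemma \ref{partition}, the lines contribute at most
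\[
\sum_{B\in P}s([n]\smallsetminus B)=(p-1)\sigma+\sum_{S\text{ crosses }P}c_S .
\]
Since $\sigma<0$, we have $(p-1)\sigma\leq\sigma\dim U$ by \eqref{dimU}. Adding the two contributions, we see that the hypothesis of Proposition \ref{bound} holds with $\mu=C+\sigma+nC/N$.

We apply Proposition \ref{bound} to the polynomial $G$ of Lemma \ref{restriction} and let $N\to\infty$. This gives
\[
\sum_S c_S\Big(o_S+\sum_{k\notin S}m_k\Big)+\sum_i b_im_i\leq (C+\sigma)\,m .
\]
The coefficient of $m_i$ on the left is $(C-C_i)+b_i=C+\sigma-\lambda_i$. Cancelling $(C+\sigma)m$ from both sides leaves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n\leq d+2$]
The two cones are equal by Propositions \ref{caseA} and \ref{caseB}. To see that a generator spans an extremal ray, it suffices to find a functional that is negative on it and nonnegative on all the other generators. Below, unspecified values of $\lambda_i$ and $c_S$ are zero.

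For $E_S$, take $c_S=-1$. For $D_{\{i\}}$, take $\lambda_i=-1$ and $\lambda_j=1$ for $j\neq i$. For $D_J$ with $|J|=t\geq 2$, take $c_S=2$ for the two-element subsets $S\subset J$, take $\lambda_i=t-2$ for $i\in J$, and take $\lambda_i=t$ for $i\notin J$. If $k=|J'\cap J|$, then
\[
s(J')=k(t-1-k)+t\,|J'\smallsetminus J|,
\]
which is negative only for $J'=J$.
\end{proof}

\section{A new divisor when $n\geq d+3$}\label{no}
Here, we finish the proof of Theorem \ref{main} by giving a polynomial and an admissible functional that violate \eqref{goal}. Let $n\geq d+3$, and set
\[
I=\{1,\dots,5\},\qquad Y=\{6,\dots,d+3\}.
\]
The set $Y$ has $d-2$ elements, and it is empty when $d=2$. Fix a nonzero vector $x_0\in V$. For $i,j,k\in\{0\}\cup I$, write
\[
[ijk]=\det(x_i,x_j,x_k,x_6,\dots,x_{d+3}).
\]
Define
\begin{equation}\label{tangent}
F=[125][345][241][130]-[135][245][341][120].
\end{equation}
For $d=2$, the equation $F=0$ says that $x_0$ lies on the tangent line at $x_1$ to the conic through $x_1,\dots,x_5$. For larger $d$, it says the same after projecting from the points indexed by $Y$.

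\begin{lem}\label{orders}
The polynomial \eqref{tangent} is nonzero, with $m_1=3$ and $m_2=\dots=m_5=2$. Its multiplicities satisfy:
\begin{enumerate}
\item $o_{\{j,k\}}\geq 1$ for distinct $j,k\in\{2,3,4,5\}$.
\item $o_I\geq 7$.
\item $o_{\{j,y\}}\geq m_j$ for $j\in I$ and $y\in Y$.
\end{enumerate}
\end{lem}
\begin{proof}
The two terms have the same degree in each vector, and the degrees can be read off from \eqref{tangent}. If $x_2=x_0$ and the other vectors are general, the second term vanishes and the first does not. Hence $F\neq 0$.

Each pair in (1) other than $\{2,3\}$ lies in a common bracket in both terms. When $x_2=x_3$, the two terms cancel. This proves (1). Along $\Delta_I$, a bracket with three indices in $I$ vanishes to order at least $2$, and a bracket with two indices in $I$ vanishes to order at least $1$. Each term thus vanishes to order at least $2+2+2+1$, proving (2). Finally, each term has $m_j$ brackets containing $j$, and they all vanish along $\Delta_{\{j,y\}}$. This proves (3).
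\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n\geq d+3$]
Let $\gamma_0$ be the functional whose nonzero values are
\[
\lambda_j=4,\qquad c_{\{j,k\}}=2,\qquad c_I=3,
\]
where $j$ and $k$ run over distinct elements of $\{2,3,4,5\}$. By Lemma \ref{orders},
\[
\gamma_0([F])\leq 4\cdot 8-2\cdot 6-3\cdot 7=-1 .
\]
The value of $\gamma_0$ on $D_J$ depends only on $h=|J\cap\{2,3,4,5\}|$ and on whether $1\in J$. It is recorded in Table \ref{values}.

\begin{table}[h]
\begin{tabular}{c||c|c|c|c|c}
$h$ & $0$ & $1$ & $2$ & $3$ & $4$\\
\hline
$1\notin J$ & $0$ & $4$ & $3$ & $0$ & $-5$\\
$1\in J$ & $0$ & $1$ & $0$ & $-3$ & $-8$
\end{tabular}
\medskip
\caption{The values of $\gamma_0(D_J)$.}\label{values}
\end{table}

For $j\in I$ and $y\in Y$, let $\gamma_{j,y}$ be the functional whose nonzero values are $\lambda_j=1$ and $c_{\{j,y\}}=1$. Its value on $D_J$ is $1$ if $j\in J$ and $y\notin J$, and is $0$ otherwise. By Lemma \ref{orders}(3), we have $\gamma_{j,y}([F])\leq 0$. Set
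\[
\gamma=\gamma_0+2\sum_{j\in I,\ y\in Y}\gamma_{j,y}.
\]
Then $\gamma([F])<0$, and $\gamma$ is nonnegative on the boundary divisors. Moreover,
\[
\gamma(D_J)=\gamma_0(D_J)+2\,|J\cap I|\cdot|Y\smallsetminus J| .
\]
Suppose $|J|\leq d+1$. If $|J\cap I|\leq 3$, then $\gamma_0(D_J)\geq 0$ by Table \ref{values}. If $|J\cap I|\geq 4$, then $J$ cannot contain all $d-2$ elements of $Y$, so the second term is at least $8$. In both cases $\gamma(D_J)\geq 0$. Hence $\gamma$ is admissible, and the effective class $[F]$ does not lie in $\Det(\pp^d[n])$.
\end{proof}

\section{Proof of Theorems \ref{trees} and \ref{Fnef}}\label{treesection}
\subsection{The effective cone of $T_{d,n}$}
We identify $(\cc^d)^n/\cc^d$ with $\Hom(\Lambda,\cc^d)$. The diagonal indexed by $S$ consists of the maps that kill $\Lambda_S$. A nonzero homogeneous polynomial $G$ of degree $m$ thus defines an effective divisor on $T_{d,n}$ of class
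\[
mH-\sum_{S\subsetneq [n]}(\ord_{\Lambda_S}G)\,E_S,
\]
and every prime divisor outside the boundary arises in this way. The points can no longer be rescaled separately, so we need a different way to reduce the hypothesis of Proposition \ref{bound} to subsets of $[n]$.

\begin{lem}\label{flag}
For every subspace $U\subset\Lambda$, there is a partition $P$ of $[n]$ such that
\[
\dim U=\sum_{J\in P}r(J)\qquad\text{and}\qquad \dim(U\cap\Lambda_S)\leq\sum_{J\in P}r(S\cap J)\quad\text{for all } S .
\]
\end{lem}
\begin{proof}
Let $v_i$ be the image of $e_i$ in $\cc^n/U$. It is nonzero because $e_i\notin\Lambda$. Set $p=n-\dim U$, and choose a complete flag
\[
0=W_0\subset W_1\subset\dots\subset W_p=\cc^n/U
\]
in which each term is spanned by some of the $v_i$. The sets $J_k=\{i:v_i\in W_k\smallsetminus W_{k-1}\}$ form a partition of $[n]$ into $p$ nonempty parts. Hence $\sum_k r(J_k)=n-p=\dim U$.

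Vectors $v_i$ taken from distinct parts are linearly independent. The rank of the map $\cc^S\to\cc^n/U$ is therefore at least the number of parts that meet $S$. Its kernel is $U\cap\Lambda_S$, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
Let $|J|\geq 2$. Because $r(J)\leq d$, we can form a maximal minor of the restriction of $u\in\Hom(\Lambda,\cc^d)$ to $\Lambda_J$. It is a nonzero polynomial of degree $r(J)$, and its order along the diagonal indexed by $S$ is at least $\dim(\Lambda_S\cap\Lambda_J)=r(S\cap J)$. Hence $D'_J$ is effective.

Let $\gamma$ be a rational functional that is nonnegative on the $E_S$ and the $D'_J$. Writing $\lambda=\gamma(H)$ and $c_S=\gamma(E_S)$, this means that
\begin{equation}\label{subtour}
c_S\geq 0\quad\text{for all } S,\qquad \sum_S c_S\,r(S\cap J)\leq\lambda\, r(J)\quad\text{for all } J .
\end{equation}
For a subspace $U\subset \Lambda$, we sum the second inequality over the parts of the partition in Lemma \ref{flag}. This gives
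\[
\sum_S c_S\dim(U\cap\Lambda_S)\leq\lambda\dim U .
\]
By Proposition \ref{bound}, we have $\sum_S c_S\ord_{\Lambda_S}G\leq\lambda m$ for every $G$. Thus $\gamma$ is nonnegative on all effective divisors, and the theorem follows by duality.
\end{proof}

\subsection{F-nef divisors}
The inequalities \eqref{subtour} appear in combinatorial optimization as the subtour inequalities for spanning trees in hypergraphs \cite{Warme}. We study them by splitting along a subset where equality holds, as is done with critical subspaces for Brascamp--Lieb inequalities \cite{BCCT}. Recall that a function $f$ on subsets is \emph{supermodular} if
\[
f(S\cup J)+f(S\cap J)\geq f(S)+f(J)\quad\text{for all } S \text{ and } J.
\]

\begin{lem}\label{supermodular}
Let $X$ be a finite set, and let $f$ be a supermodular function on its subsets with $f(S)=0$ for $|S|\leq 1$. Let $c_S\geq 0$ be real numbers, indexed by the subsets $S\subset X$ with $|S|\geq 2$, such that
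\begin{equation}\label{polytope}
\sum_S c_S\,r(S\cap J)\leq r(J)\quad\text{for all } J\subset X .
\end{equation}
Then $\sum_S c_Sf(S)\leq f(X)$.
\end{lem}
\begin{proof}
We induct on $|X|$. The hypotheses on $f$ imply that it is nonnegative and increasing. Taking $J=S$ in \eqref{polytope} gives $c_S\leq 1$, so the possible vectors $c$ form a polytope. We may assume that $c$ is a vertex.

First suppose that \eqref{polytope} is strict for all $J$ with $2\leq|J|<|X|$. At most one constraint other than those of the form $c_S\geq 0$ is then an equality at $c$. Since $c$ is a vertex, it has at most one nonzero coordinate, and $c_Sf(S)\leq f(X)$.

Now suppose that equality holds for some $J$ with $2\leq|J|<|X|$. Let $q:X\to X'$ be the map that collapses $J$ to a point $*$. For $S'\subset X'$, define
\[
f'(S')=\begin{cases} f(q^{-1}S') & \text{if } *\notin S',\\ f(q^{-1}S')-f(J) & \text{if } *\in S'.\end{cases}
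\]
The function $f'$ is supermodular and vanishes on sets with at most one element. For every $S\subset X$, we have
\begin{equation}\label{split}
f(S)\leq f(S\cap J)+f'(q(S)).
\end{equation}
Indeed, this is an equality if $S\cap J=\emptyset$, and otherwise it is the supermodularity of $f$.

Push the weights $c_S$ forward along $S\mapsto S\cap J$ and along $S\mapsto q(S)$, discarding sets with at most one element. The first system of weights satisfies \eqref{polytope} on $J$. We check that the second satisfies it on $X'$. Let $K'\subset X'$ and $K=q^{-1}K'$. If $*\notin K'$, the inequality for $K'$ is the same as the one for $K$. If $*\in K'$, then
\[
r(q(S)\cap K')=r(S\cap K)-r(S\cap J).
\]
Using the equality for $J$, we obtain
\[
\sum_S c_S\,r(q(S)\cap K')\leq r(K)-r(J)=r(K').
\]
By \eqref{split} and induction, $\sum_S c_Sf(S)\leq f(J)+f'(X')=f(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Fnef}]
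Let $L_f$ be F-nef. We claim that $f$ is supermodular. The inequality for $S$ and $J$ is trivial if one set contains the other, and it is \eqref{F1} if they are disjoint. Otherwise, set $A=S\cap J$, $B=S\smallsetminus J$, and $C=J\smallsetminus S$. The inequality is then the sum of \eqref{F2} and of \eqref{F1} for the pair $B,C$.

Let $\gamma$ satisfy \eqref{subtour}. Taking $J=[n]$ shows that $\lambda>0$ unless $\gamma=0$, so we may scale to $\lambda=1$. Lemma \ref{supermodular}, with $c_{[n]}=0$, gives $\gamma(L_f)\geq 0$. By duality, $L_f$ lies in the cone generated by the $E_S$ and the $D'_J$.
\end{proof}

Finally, we record what the argument gives on $\Mb_{0,n+1}$. For $S\subset[n]$, let $\delta_S$ be the boundary divisor that separates $S$ from the remaining markings.

\begin{cor}\label{genus0}
Let $n\geq 3$, and let $\beta$ be a curve class on $\Mb_{0,n+1}$ with $\delta_S\cdot\beta\geq 0$ for $3\leq|S|\leq n-1$. Suppose that
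\[
\sum_{3\leq|S|\leq n-1}(\delta_S\cdot\beta)\,r(S\cap J)\leq(\psi_{n+1}\cdot\beta)\,r(J)\quad\text{for all } J\subset[n].
\]
Then $\beta$ is a nonnegative linear combination of classes of F-curves.
\end{cor}
\begin{proof}
The classes $\psi_{n+1}$ and $\delta_S$ with $3\leq|S|\leq n-1$ form a basis of the Picard group \cite{Kapranov}. Any divisor class can thus be written as $L=f([n])\psi_{n+1}-\sum_{S\subsetneq[n]} f(S)\delta_S$ with $f(S)=0$ for $|S|\leq 2$. The class $L$ is nonnegative on the F-curves exactly when \eqref{F2} holds. Assume that it does, and set
\[
e(A,B)=f(A\cup B)-f(A)-f(B).
\]
Then \eqref{F2} reads $e(A,B\cup C)\geq e(A,B)+e(A,C)$. Because $e$ is symmetric and vanishes on pairs of singletons, \eqref{F1} follows. As in the proof of Theorem \ref{Fnef}, the function $f$ is supermodular and Lemma \ref{supermodular} gives $L\cdot\beta\geq 0$. The cone generated by the F-curves is polyhedral, so it contains $\beta$.
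\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexeev}
V.~Alexeev, \emph{The F-conjecture is false}, arXiv:2612.44920.

\bibitem{BCCT}
J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao, \emph{Finite bounds for H\"older--Brascamp--Lieb multilinear inequalities}, Math. Res. Lett. \textbf{17} (2010), 647--666.

\bibitem{CLTU}
A.-M.~Castravet, A.~Laface, J.~Tevelev, and L.~Ugaglia, \emph{Blown-up toric surfaces with non-polyhedral effective cone}, J. Reine Angew. Math. \textbf{800} (2023), 1--44.

\bibitem{CGK}
L.~Chen, A.~Gibney, and D.~Krashen, \emph{Pointed trees of projective spaces}, J. Algebraic Geom. \textbf{18} (2009), 477--509.

\bibitem{FW}
G.~Faltings and G.~W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994), 109--138.

\bibitem{FM}
W.~Fulton and R.~MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. (2) \textbf{139} (1994), 183--225.

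\bibitem{GGR}
P.~Gallardo, J.~L.~Gonz\'alez, and E.~Routis, \emph{The Fulton--MacPherson compactification is not a Mori dream space}, Math. Z. \textbf{302} (2022).

\bibitem{GGGR}
P.~Gallardo, J.~Gonz\'alez-Anaya, J.~L.~Gonz\'alez, and E.~Routis, \emph{Higher-dimensional Losev--Manin spaces and their geometry}, preprint (2023).

\bibitem{GR}
P.~Gallardo and E.~Routis, \emph{Wonderful compactifications of the moduli space of points in affine and projective space}, Eur. J. Math. \textbf{3} (2017), 520--564.

\bibitem{GKM}
A.~Gibney, S.~Keel, and I.~Morrison, \emph{Towards the ample cone of $\overline{M}_{g,n}$}, J. Amer. Math. Soc. \textbf{15} (2002), 273--294.

\bibitem{HT}
B.~Hassett and Y.~Tschinkel, \emph{On the effective cone of the moduli space of pointed rational curves}, Contemp. Math. \textbf{314} (2002), 83--96.

\bibitem{Kapranov}
M.~Kapranov, \emph{Chow quotients of Grassmannians. I}, Adv. Soviet Math. \textbf{16}, Part 2 (1993), 29--110.

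\bibitem{Vermeire}
P.~Vermeire, \emph{A counterexample to Fulton's conjecture on $\overline{M}_{0,n}$}, J. Algebra \textbf{248} (2002), 780--784.

\bibitem{Warme}
D.~M.~Warme, \emph{Spanning trees in hypergraphs with applications to Steiner trees}, Ph.D. thesis, University of Virginia, 1998.

\end{thebibliography}
\end{document}
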